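\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\S{{\mathbb S}}
\def\P{{\rm P}}
\def\J{{\mathcal J}}
\def\ord{{\rm ord}\,}
\def\Fr{{\rm Fr}}
\def\can{{\rm can}}
\def\KO{\widetilde{KO}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\title{\sc Gottlieb groups of spheres in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that $[\iota_{53},\eta^2_{53}\sigma_{55}]=0$ and $[\iota_{115},\zeta_{115}]=0$. This settles the last two unknown Gottlieb groups $G_{n+k}(\S^n)$ with $k\le 13$. For an arbitrary stem $k$ and all large $n$ other than $2^i-1,\ldots,2^i-k$, we show that $G_{n+k}(\S^n)$ is the image of $\pi_{n+k}(SO(n+1))$ and depends periodically on $n$. We also find its intersection with the $J$-image for all $k\ge 11$ and $n\ge k+2$.

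\section*{Introduction}
For a pointed space $X$, Gottlieb \cite{G} introduced the group $G_k(X)$ of those $\alpha\in\pi_k(X)$ for which $\alpha\vee{\rm id}_X$ extends over $\S^k\times X$. For a sphere with the identity class $\iota_n$, this is a condition on one Whitehead product:
$$G_{n+k}(\S^n)=\{\alpha\in\pi_{n+k}(\S^n)\mid[\iota_n,\alpha]=0\}.$$

Golasi\'nski and Mukai computed these groups for $k\le 13$. Their preprint of 2004 has gaps for $k=8,9,11$. The published version \cite{GM} closes all of them except $(k,n)=(9,53)$ and $(11,115)$. Building on Mahowald's work \cite{M1}, \cite{M2}, Mukai \cite{Mu} then tabulated the order of $[\iota_n,\alpha]$ for $n\ge k+2$ and many $\alpha$ with $k\le 27$. Here we fill the two gaps and prove two theorems with no upper bound on $k$.

Section 1 collects facts on stunted projective spaces. They provide a subgroup $K_{n+k}(\S^n)$ of $G_{n+k}(\S^n)$ which is periodic in $n$ and whose elements lift to $SO(n+1)$. Section 2 contains the statements. The most general one is Theorem \ref{per}: {\em for every $k$ and all sufficiently large $n$, we have $G_{n+k}(\S^n)=K_{n+k}(\S^n)$ unless $n=2^i-l$ with $1\le l\le k$.} In low stems this is visible in \cite{M2} and \cite{GM}, but we know of no earlier result for general $k$. Section 3 gives the proof. The use of Lin's theorem along $2$-adically convergent dimensions comes from the theory of the root invariant \cite{MR}. We combine it with a sparseness property of the Adams $E_2$-term and with the Frobenius map of a truncated sphere spectrum.

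Sections 4 and 5 determine the order of $[\iota_n,j_k]$ for a generator $j_k$ of the $J$-image (Theorem \ref{imJ}). Much of this pattern is known from Mahowald \cite{M1}, \cite{M3}, Feder--Gitler--Lam \cite{FGL} and Barratt--Jones--Mahowald \cite{BJM2}. We give a direct proof which includes the one value of $n$ in each stem that is left out in \cite{Mu}, and which corrects some entries there.

Section 6 shows that
$$[\iota_{53},\eta^2_{53}\sigma_{55}]=0\quad\mbox{and}\quad[\iota_{115},\zeta_{115}]=0.$$
Mahowald predicted that $\eta^2\sigma$ and $\zeta$ are the Hopf invariants of the Kervaire classes in dimensions $62$ and $126$ (see \cite[\S1.5]{R}). Our proof follows this idea and uses the existence of these classes, due to Barratt--Jones--Mahowald \cite{BJM1} and Lin--Wang--Xu \cite{LWX}.

\section{Preliminaries on Gottlieb groups and projective spaces}
We use Toda's names for generators \cite{T}, write $\sharp$ for the order of an element and ${\rm ord}$ for the $2$-adic valuation. Let $k\ge 1$, $n\ge k+2$ and $t=n+k$, so that $\pi_t(\S^n)=\pi^s_k$. At an odd prime, $G_t(\S^n)$ is the whole group for $n$ odd and is trivial for $n$ even \cite{GM}. So, all proofs are carried out localized at $2$. Homology theories are reduced, and $H^*$ has coefficients in $\Z_2$.

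Let $\xi$ be the canonical line bundle over $\P=\R\P^\infty$ and $x\in H^1(\P)$ the generator. For integers $a\le b$, denote by $\P^b_a$ the Thom spectrum of $a\xi$ over $\P^{b-a}$, and put $\P_a=\P_a^\infty$. Write $i_a:\S^a\to\P_a$ for the bottom cell and $q$ for any map collapsing onto a top cell. Let $\phi(k)$ be the number of integers $0<l\le k$ with $l\equiv 0,1,2,4\ (\bmod\ 8)$. Then $2^{\phi(k)}\xi$ is stably trivial over $\P^k$. A stable trivialization of $M\xi$ over $\P^{b-a}$ gives the James periodicity $\P^{b+M}_{a+M}\simeq\Sigma^M\P^b_a$, and the dual of $\P_a^b$ is $\Sigma\P^{-a-1}_{-b-1}$ \cite{At}. The cell structure gives
\begin{equation}\label{low}
2i_n=0\ \mbox{for}\ n\ \mbox{odd},\qquad i_n\eta=0\ \mbox{for}\ n\equiv 3\ (\bmod\ 4).
\end{equation}

We set
$$K_t(\S^n)=\ker\{i_{n*}:\pi^s_k\to\pi^s_t(\P_n)\}.$$
This subgroup of $\pi^s_k$ depends only on $n$ modulo $2^{\phi(k+1)}$. The connecting map $\Delta:\pi_t(\S^n)\to\pi_{t-1}(SO(n))$ factors through $\pi_t(SO/SO(n))\cong\pi^s_t(\P_n)$, and $J\Delta\alpha=\pm[\iota_n,\alpha]$. Hence,
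\begin{equation}\label{incl}
K_t(\S^n)\subset\ker\Delta\subset G_t(\S^n).
\end{equation}
At odd primes these groups agree, since $\P_n$ is then $\S^n$ or a point.

The James--Hopf maps give homomorphisms $h:\pi_{t+n+1}(\S^{n+1})\to\pi^s_t(\P^n)$, compatible with suspension, such that $q_*h$ is the stabilized Hopf invariant $H$ up to sign. Let $\lambda:\P\to\S^0$ be the Kahn--Priddy map. In the limit, $\lambda_*h$ is an automorphism of $\pi^s_t$ \cite{KP}, \cite{Ku}. The EHP sequence now yields

\begin{lem}\label{lift}
If $\alpha\in G_t(\S^n)$, then $\alpha=qf$ for some $f\in\pi^s_t(\P^n)$. The image of $f$ in $\pi^s_t(\P_n)$ is $i_n\alpha$.
\end{lem}
Looking at the attaching map of the top cell of $\P^n_{n-2}$, we get for $\alpha\in G_t(\S^n)$:
\begin{equation}\label{nec}
2\alpha=0\ \mbox{if}\ n\ \mbox{is even};\qquad\eta\alpha\in2\pi^s_{k+1}\ \mbox{if}\ n\equiv0,1\ (\bmod\ 4).
\end{equation}

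Let $\J$ be the fiber of $\psi^3-1:ko\to ko$, with the Hurewicz map $e:\pi^s_t(Y)\to\J_t(Y)$ and the connecting map $\partial:ko_{t+1}(Y)\to\J_t(Y)$. For $k\equiv0,1,3,7\ (\bmod\ 8)\ge3$, let $j_k$ generate $J\pi_k(SO)\subset\pi_k^s$. By \cite{A2} and \cite{Q}, $e$ is injective on $J\pi_k(SO)$ and $e(j_k)=\partial g_{k+1}$ for a generator $g_{k+1}$ of $\pi_{k+1}(ko)$. If $k\equiv0,7\ (\bmod\ 8)$, then $\eta j_k=j_{k+1}\notin2\pi^s_{k+1}$.

We also need $ko_*(\P)$ (see \cite{M3}, \cite[\S1.5]{R}). It vanishes in degrees $\equiv5,6\ (\bmod\ 8)$. For $N\equiv0\ (\bmod\ 4)$, the group $ko_{N-1}(\P)$ is cyclic. Its skeletal filtration has one quotient $\Z_2$ for each $p\ge1$ with $\pi_{N-1-p}(ko)\ne0$. For $a\not\equiv0\ (\bmod\ 4)$, its quotient by the filtration $a-1$ is $ko_{N-1}(\P_a)$. The operation $\psi^3$ acts by $3^{N/2}$, so $\psi^3-1$ is $2N$ times a unit.

\begin{lem}\label{ko}
Let $t\equiv3\ (\bmod\ 4)$. If $f\in\pi^s_t(\P)$ has a non-zero image in $ko_t(\P_a)$, then $2^{(a-1)/2}\le2(t+1)$.
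\end{lem}
{\bf Proof.} The image of $f$ in $ko_t(\P)$ has filtration at least $a$. Counting the quotients, its order is at least $2^{(a-1)/2}$. On the other hand, it is annihilated by $\psi^3-1$.\hfill$\square$

\section{Gottlieb groups of spheres with arbitrary stems}
The statements of this section are integral.

\begin{thm}\label{per}
For every $k\ge1$ there is an integer $n(k)$ such that
$$G_{n+k}(\S^n)=\ker\Delta=K_{n+k}(\S^n)$$
for all $n\ge n(k)$ not of the form $2^i-l$ with $1\le l\le k$. For these $n$, the subgroup $G_{n+k}(\S^n)\subset\pi^s_k$ depends only on $n$ modulo $2^{\phi(k+1)}$.
\end{thm}
Exceptions of the stated form do occur. By \cite{GM}, periodicity fails at $n=2^i-3$, $2^i-5$, $2^i-7$ for $k=3,6,9$, respectively. Theorem \ref{last} below shows that $n(k)$ cannot be replaced by $k+2$. Our proof gives no explicit $n(k)$, and it does not decide which $l$ occur for a given $k$. On the $J$-image, however, the answer is complete.

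\begin{thm}\label{imJ}
Let $k\equiv0,1,3,7\ (\bmod\ 8)\ge11$, $n\ge k+2$ and $m_k=\sharp j_k$. Then $\sharp[\iota_n,j_k]$ is as follows, where the columns list $n$ modulo $4$:
$$\begin{array}{||c||c|c|c|c||}\hline\hline
&n\equiv0&n\equiv1&n\equiv2&n\equiv3\\ \hline\hline
k\equiv0\ (\bmod\ 8)&2&2&\ast&1\\ \hline
k\equiv1\ (\bmod\ 8)&2&\ast&1&1\\ \hline
k\equiv3\ (\bmod\ 8)&m_k&1&m_k/2&\ast\\ \hline
k\equiv7\ (\bmod\ 8)&m_k&2&m_k&\ast\\ \hline\hline
\end{array}$$
Here $\ast=2$ if $n+k+2\equiv0\ (\bmod\ 2^{\phi(k+1)})$ and $(k,n)\ne(11,115)$, and $\ast=1$ otherwise.
\end{thm}
The tables of \cite{Mu} omit the case $n+k+2=2^{\phi(k+1)}$. For $k=15,16,17,23,24,25$ and $n+k+2\equiv4\ (\bmod\ 8)$, they list the order $2$, as in the stems $7$ and $8$. Assertion II in Section 4 shows that this order is $1$.

\begin{thm}\label{last}
$[\iota_{53},\eta^2_{53}\sigma_{55}]=[\iota_{53},\eta_{53}\varepsilon_{54}]=0$ and $[\iota_{115},\zeta_{115}]=0$. Moreover,
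$$G_{62}(\S^{53})=\{\nu^3_{53},\eta_{53}\varepsilon_{54}\}\cong(\Z_2)^2,\qquad G_{126}(\S^{115})=\pi_{126}(\S^{115})\cong\Z_{504}.$$
\end{thm}
Together with \cite{GM}, this determines $G_{n+k}(\S^n)$ for $k\le13$ and every $n$.

\section{Proof of Theorem \ref{per}}
Call $j$ a {\em descent} of a $2$-adic integer if its binary digits in the places $j+1$ and $j$ are $1$ and $0$, respectively. Let $A$ be the Steenrod algebra.

\begin{lem}\label{sparse}
If ${\rm Ext}_A^{s,D}(H^*(\P),\Z_2)\ne0$, then $D$ has at most $3s$ descents.
\end{lem}
{\bf Proof.} Let $S$ be the set of descents of $D$. The pairs $\{j,j+1\}$ for $j\in S$ are disjoint. Filter $\Z_2[x]$ by the binary digit sum of the exponent. The associated graded $A$-module is the exterior algebra on the span $U$ of the elements $x^{2^j}$. Next, filter $U$ so that the quotients are $V_j=\{x^{2^j},x^{2^{j+1}}\}$ for $j\in S$ and are one-dimensional otherwise. This filters $\Z_2[x]$, finitely in each range of degrees, with quotients which are suspensions of $\bigotimes_{j\in S'}V_j$ for subsets $S'\subset S$. The bottom degree $D_0$ of such a quotient has no descent in $S$.

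Up to a shift, the dual of this quotient is the subcomodule of $A_*$ spanned by the square-free monomials in $\xi_1^{2^j}$, $j\in S'$. For the May filtration of \cite[\S3.2]{R}, $E^0A_*$ is the primitively generated exterior algebra on all $\xi_i^{2^j}$. So the May $E_1$-term of the quotient is a polynomial algebra on some of the $h_{i,j}$, shifted by $D_0$. Hence, for some quotient, $D-D_0$ is a sum of $s$ numbers $2^{i+j}-2^j$. Adding a power of two creates at most one new descent, and subtracting one creates at most two. Thus $S$ has at most $3s$ elements.\hfill$\square$

\bigskip

For a spectrum $Y$ with the trivial action of the group $C_2$, the Tate spectrum is $Y^{tC_2}={\rm holim}_a\,\Sigma\P_{-a}\wedge Y$ \cite[\S16]{GrM}. The canonical map $\can:Y\to Y^{tC_2}$ is induced by compatible classes $\delta\in\pi^s_{-1}(\P_a)$. They are trivial for $a\ge0$ and non-trivial in homology for $a<0$. Lin's theorem \cite{L} says that $\delta:\S^{-1}\to{\rm holim}_a\,\P_{-a}$ is the $2$-completion. For odd $w$, the homotopy groups of $\P_{-w}$ are finite. So, given $d\in\Z$ and an odd $w>0$, there is an odd $w'>w$ with
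\begin{equation}\label{ML}
{\rm Im}\{\pi^s_{d-1}(\P_{-w'})\to\pi^s_{d-1}(\P_{-w})\}=\delta\circ\pi^s_d.
\end{equation}

Let $R$ be the $r$-th Postnikov section of the sphere spectrum. It is an $E_\infty$-ring, and we put $F=R^{tC_2}$.

\begin{lem}\label{inj}
Given $d\ge1$, there are $w_0>0$ and $r$ such that $\gamma\mapsto\delta\gamma$ is a monomorphism $\pi^s_d\to F_{d-1}(\P_{-w_0})$.
\end{lem}
{\bf Proof.} By Lin's theorem, $\pi^s_d$ embeds in $\pi^s_{d-1}(Y)$ for $Y=\P_{-w_0}$ and some odd $w_0$. We claim that $\can:Y\to Y^{tC_2}$ is injective on homotopy groups.

Let $\R_-$ be the sign representation and $B$ the projective space of $\R^\infty\oplus\R_-^\infty$. It is the classifying $C_2$-space for double coverings. By \cite{LMM}, the Segal conjecture for $C_2\times C_2$ \cite{AGM} implies that the map from the geometric fixed points of $\Sigma^\infty B_+$ to its Tate spectrum is a $2$-adic equivalence. The sphere bundle of $\xi$ over $B$ is equivariantly contractible, so we have cofiber sequences of Thom spectra $\S^a\to B^{a\xi}\to B^{(a+1)\xi}$. By Lin's theorem and induction, the same equivalence holds for every $B^{a\xi}$.

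The fixed set of $B$ consists of two copies of $\P$, over which $C_2$ acts on $\xi$ by $1$ and $-1$. So the geometric fixed points of $B^{a\xi}$ are $\P_a\vee\P_0$. The inclusion of the first copy in $B$ is a non-equivariant equivalence. Hence $(\P_a)^{tC_2}\simeq\P_a\vee\P_0$ after completion, and $\can$ is the inclusion of the first summand. The claim follows.

Since all groups involved are finite, $\pi^s_d$ embeds in $\pi^s_{d-1}(\Sigma\P_{-a}\wedge Y)$ for some $a$. For $r\ge a+w_0+d$, this group equals $R_{d-1}(\Sigma\P_{-a}\wedge Y)$, and the embedding factors through $F_{d-1}(Y)$.\hfill$\square$

\bigskip

The main step is

\begin{prop}\label{power}
Fix $k\ge1$ and $d\in\Z$. Let $M>0$ be divisible by a sufficiently high power of two, and put $t=M+d-1$. If $\pi^s_t(\P)\to\pi^s_t(\P_{t-k})$ is non-trivial, then $1\le d\le k$ and $M$ is a power of two.
\end{prop}
{\bf Proof.} Take $w_0$ and $r$ from Lemma \ref{inj} if $d\ge1$, and $w_0=r=0$ otherwise. Choose a large odd $w>k+|d|+r+1$, and $w'$ as in (\ref{ML}). Fix a power of two $M_1>w'+w_0$ and a stable trivialization of $M_1\xi$ over $\P^{w'+d}$. We assume that $M=DM_1$ with $2^r\mid D$, and use the trivialization to identify $\P^{M+d}_{M-w'}$ with $\Sigma^M\P^d_{-w'}$.

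Let $f\in\pi^s_t(\P)$ be non-zero in $\P_{t-k}$. By (\ref{ML}), its image in $\pi^s_{d-1}(\P_{-w})$ is $\delta\gamma$ for some $\gamma\in\pi^s_d$. Since $\delta\gamma\ne0$ in $\P_{d-1-k}$, we get $0\le d\le k$.

Suppose that $d=0$. Then $\gamma$ is not divisible by the order of the finite group $\pi^s_{-1}(\P_{-1-k})$. The class $\delta$ generates $ko_{-1}(\P_{-w})$, whose order grows with $w$. So, if $w$ was taken large enough, $f$ is non-zero in $ko_{M-1}(\P_{M-w})$. For large $M$, this contradicts Lemma \ref{ko}. Hence $d\ge1$.

Since $w'+d>r$, the trivialization extends to an $R$-Thom class $u$ of $M_1\xi$ over $\P$. Since $d+w>r$, the map $R_{d-1}(\P_{1-M})\to R_{d-1}(\P_{-w})$ is injective. Therefore,
\begin{equation}\label{cap}
u^D\cap f=\delta\gamma\quad\mbox{in}\quad R_{d-1}(\P_{1-M}).
\end{equation}

Besides $\can$, there is a second ring map $\Fr:R\to F$, the Tate-valued Frobenius. It is natural for maps of $E_\infty$-rings. For $H\Z_2$, with $\pi_*(H\Z_2^{tC_2})=\Z_2[s^{\pm1}]$, it is the total operation $\sum_js^{-j}Sq^j$ \cite[\S IV.1]{NS}. Write $\Fr(u)=\omega\cdot\can(u)$ with $\omega\in F^0(\P_+)$. Both $f$ and $\delta\gamma$ are stable homotopy classes, so the two ring maps agree on them. Applying these maps to (\ref{cap}), we obtain
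\begin{equation}\label{fix}
(\omega^D-1)\cap\delta\gamma=0\quad\mbox{in}\quad F_{d-1}(\P_{1-M}).
\end{equation}

Next, we compute $\omega^D$. Let $I$ be the kernel of $F^0(\P_+)\to(H\Z_2^{tC_2})^0(\P_+)$. It contains $2$. The map $H\Z^{tC_2}\to H\Z_2^{tC_2}$ is split injective, so $I$ comes from the Tate spectrum of the fiber $R'$ of $R\to H\Z_{(2)}$. The $(r+1)$-fold product $R'\wedge\cdots\wedge R'\to R$ is trivial, whence $I^{r+1}=0$.

Let $c\in R^{M_1}(\P_+)=\pi_{-M_1}(R^{hC_2})$ be the Euler class given by $u$. Its image $\bar c\in\pi_*(F)$ is a unit. Put $y=\bar c^{-1}\can(c)\in F^0(\P_+)$. Both $\omega$ and $1+y$ reduce to $(1+x/s)^{M_1}$, so they are congruent modulo $I$. Squaring a congruence modulo $I^j$ gives one modulo $I^{j+1}$. Since $2^r\mid D$, we get $\omega^D=(1+y)^D$.

Let $\gamma'$ be a multiple of $\gamma$ of order two, and $D_0=2^{\ord D}$. Modulo $2$, the polynomial $(1+y)^D-1$ is $y^{D_0}$ times a polynomial with constant term $1$. The action of $y$ on $F_*(\P_{1-M})$ is locally nilpotent. So (\ref{fix}) gives $y^{D_0}\cap\delta\gamma'=0$. Up to a unit and a Thom isomorphism, the cap product with $y^{D_0}$ is the projection $\P_{1-M}\to\P_{1-M+D_0M_1}$. Thus $\delta\gamma'=0$ in $F_{d-1}(\P_{1-M+D_0M_1})$.

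If $M$ is not a power of two, then $M-D_0M_1\ge2M_1>w_0$. Hence $\delta\gamma'=0$ in $F_{d-1}(\P_{-w_0})$, contrary to Lemma \ref{inj}.\hfill$\square$

\bigskip

Now we deduce Theorem \ref{per}. By (\ref{incl}), it suffices to compare $G$ with $K$. Suppose that $G_{n+k}(\S^n)\ne K_{n+k}(\S^n)$ for infinitely many $n$ not of the excluded form. Passing to a subsequence, we may assume that one element $\alpha\in\pi^s_k$ lies in all the differences, and that $t+1=n+k+1$ converges to a $2$-adic integer $d$.

By James periodicity, the Adams filtration of $i_n\alpha\ne0$ is bounded. So is that of the element $f\in\pi^s_t(\P)$ from Lemma \ref{lift}, and we may assume it has a constant value $s$. By Lemma \ref{sparse}, each $t+s$ has at most $3s$ descents, and so does the limit $d-1+s$. Its digits are therefore eventually constant, that is, $d\in\Z$.

Proposition \ref{power} now applies to $M=t+1-d$ for almost all members of the sequence. It gives $n=2^i-(k+1-d)$ with $1\le d\le k$, a contradiction.\hfill$\square$

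\section{Proof of Theorem \ref{imJ}, part I}
This section proves the upper bounds for the orders. Put $N=n+k+2$, $T_a^b=\Sigma^N\P^{b-N}_{a-N}$ and $T^b=T_0^b$. Thus $T^b$ is the Thom spectrum of $N-N\xi$ over $\P^b$. The dual of $\P_n^{n+c}$ is $\Sigma^{1-N}T^{k+1}_{k+1-c}$. So, with $\pi^1$ denoting stable cohomotopy,
$$i_n\alpha=0\quad\mbox{if and only if}\quad\alpha q=0\ \mbox{in}\ \pi^1(T^{k+1}).$$

Let $Y=T_a^b$ or $\P_a^b$ with $b\le2a-2$. It is the Thom space of a bundle of rank $a$ over $\P^{b-a}$ with two independent sections. So $Y$, its skeleta and $q$ are double suspensions. Hence $J:\KO(Y)\to\pi^1(Y)$ is a homomorphism which commutes with $q^*$ and with restriction to skeleta.

\begin{lem}\label{eta}
If $i_{n+1}\alpha=0$, then $i_n\eta\alpha=0$.
\end{lem}
{\bf Proof.} The Hopf map $S(\C^2)\to\C\P^1$ commutes with complex conjugation. So it is a $C_2$-map $\S^{\R\oplus2\R_-}\to\S^{\R\oplus\R_-}$. Suspend it by $(n-1)\R_-$ and take homotopy orbits. The resulting stable map $\P_{n+1}\to\P_n$ restricts to $i_n\eta$ on the bottom cell.\hfill$\square$

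\bigskip

\noindent{\bf I. \boldmath The entries $1$ and $m_k/2$ are upper bounds.}

\bigskip

For $k\equiv0,1\ (\bmod\ 8)$, the element $j_k$ is a multiple of $\eta$, $\eta^2$, respectively. So (\ref{low}) and Lemma \ref{eta} apply.

Let $k\equiv3\ (\bmod\ 8)\ge11$, and let $g$ generate $\KO(\S^{k+1})$. If $n\equiv1\ (\bmod\ 4)$, then $(n-1)\xi$ is a spin bundle and $ko_{n+4}(\P_n^{n+5})\cong ko_5(\P^6)=0$. By Bott periodicity and duality, $q^*g=0$ in $\KO(T^{k+1}_{k-4})$. Applying $J$, we get $j_kq=0$.

If $n\equiv2\ (\bmod\ 4)$, then $\P_n^{n+2}=(\S^n\vee\S^{n+1})\cup_{(\eta,2)}e^{n+2}$. Collapsing $\S^{n+1}$ induces an isomorphism on $KO_{n+k+1}$. This identifies the inclusion of the bottom cell with the complexification $\pi_{k+1}(KO)\to\pi_{k+1}(KU)$. So $\KO(T^{k+1}_{k-1})=\{g'\}\cong\Z$ with $q^*g=2g'$. Here $\psi^3-1$ is $8$ times a unit, and the Adams conjecture \cite{Q} gives $4j_kq=8J(g')=0$. This proves I.

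\bigskip

For the entries $\ast$, we need a variant of a theorem of Toda \cite{T1}.

\begin{lem}\label{16}
For odd $a$, the identity class of $Y=\P_a^{a+7}$ is stably annihilated by $16$.
\end{lem}
{\bf Proof.} We may assume $a>0$. The Thom diagonal makes the ring $\pi^0(\P^7_+)$ act on $Y$. The automorphism $-1$ of $\xi$ defines a unit $-1+w$ of square one, with $w\in\pi^0(\P^7)$. Since $a$ is odd, it acts as the map $[p,z]\mapsto[p,-z]=[-p,z]$ for $p\in\S^7$, $z\in\R^a$. Complex multiplication on $\S^7$ deforms this map to the identity. So $2$ acts as $w$ and factors through $Y\wedge\P^7$. Stably, $\P^7\simeq\P^6\vee\S^7$. The identity of $\P^6$ has order $8$ \cite{T1}, and $[Y,Y\wedge\S^7]\cong\Z_2$. Hence $8$ annihilates $[Y,Y\wedge\P^7]$.\hfill$\square$

\bigskip

Fix $N\equiv0\ (\bmod\ 4)$, and denote by $(V_k)$ the assertion that $j_kq=0$ in $\pi^1(T^{k+1})$. The Thom isomorphism gives $\KO(T_a^b)\cong\KO(\P_a^b)$. By \cite[Theorem 7.4]{A1}, for $a\not\equiv0\ (\bmod\ 4)$ this group is cyclic of order $2^{\phi(b)-\phi(a-1)}$, and the restrictions to skeleta are onto. If $b\equiv0,1,2,4\ (\bmod\ 8)$, its element of order two is therefore induced from a generator of $\KO(\S^b)$.

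\begin{lem}\label{step}
$(V_k)$ implies $(V_l)$ in the following cases:

{\em (1)} $k\equiv0,7\ (\bmod\ 8)$ and $l=k+1$;

{\em (2)} $k\equiv1\ (\bmod\ 8)\ge9$ and $l=k+2$, or $k=11$ and $l=15$;

{\em (3)} $k\equiv7\ (\bmod\ 8)\ge15$ and $l=k+8$.
\end{lem}
{\bf Proof.} Lemma \ref{eta} gives (1). In the other cases, $k$ is odd and $l+1\le2k-2$. Put $c=\phi(l+1)-\phi(k+1)$, so that $c=1$ in (2) and $c=4$ in (3). Take $g\in\KO(T_k^{l+1})$ of order $2^{c+1}$, and let $z\in\pi^1(T^{l+1})$ be induced from $J(g)$. Up to units, $z$ restricts to $j_kq$ on $T^{k+1}$, and $2^cz=j_lq$. By $(V_k)$, the class $z$ comes from $\pi^1(T^{l+1}_{k+2})$. So (3) follows from Lemma \ref{16}.

In (2), $z$ comes from the Moore spectrum $T_l^{l+1}$. For $k=11$, this uses that $\pi^s_{12}$ and $\pi^s_{13}$ have no $2$-torsion. Twice the identity of the Moore spectrum is $i\eta q$. Hence $2z=\alpha\eta q$ for some $\alpha\in\pi^s_{l-1}$. Since $N-2-l\equiv3\ (\bmod\ 4)$, this vanishes on $T^{l+1}$ by (\ref{low}).\hfill$\square$

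\bigskip

\noindent{\bf II. \boldmath $i_nj_k=0$ if $k\ge11$ and $2\le\ord N<\phi(k+1)$.}

\bigskip

Let $\ord N=2$ and $a=N-13\equiv7\ (\bmod\ 8)$. Then $\P^{a+5}_{a+1}\simeq\Sigma^{a+1}\P^4_+$, and
$$\pi^s_{a+4}(\P_{a+1})\cong\pi^s_3\oplus\pi^s_3(\P)\cong(\Z_8)^2.$$
Let $y$ in this group split off the top cell of $\P^3$, and let $p:\P_{a+1}\to\S^{a+1}$ be the connecting map of $\S^a\to\P_a\to\P_{a+1}$. Since $Sq^4x^a\ne0$, the class $py$ is an odd multiple of $\nu$. Now $p\circ\{y,8\iota,2\sigma\}\subset\{py,8\iota,2\sigma\}$, and the last bracket consists of a generator of $\pi^s_{11}$ \cite{T}. So $i_a\zeta=0$, which is $(V_{11})$.

Let $\ord N=3$ and $a=N-9\equiv15\ (\bmod\ 16)$. In the same way, the top cell of $\P^7$ and $Sq^8x^a\ne0$ give $i_a\sigma=0$, which is $(V_7)$.

Let $4s\le\ord N\le4s+3$ with $s\ge1$. We show $(V_l)$ whenever $j_l$ is defined, $l\le8s+7$ and $\phi(l+1)>\ord N$. The bundle $N-N\xi$ is stably trivial over $\P^{8s}$ but not over $\P^{l+1}$. So it is induced from some $W\ne0$ in $\KO(Y)$, where $Y=\P^{l+1}_{8s+1}$. As $Y$ is a double suspension, the Thom spectrum of $W$ is the mapping cone of $\pm J(W):\Sigma^{-1}Y\to\S^0$. Mapping $T^{l+1}$ to it and then to $Y$, we obtain $p:T^{l+1}\to Y$, of odd degree on the top cell, with $J(W)p=0$. The element of order two in $\KO(Y)$ is a multiple of $W$. So $j_lq$ is a multiple of $J(W)$, and $(V_l)$ follows. In particular, $(V_{8s+7})$ holds.

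In each of the three cases, Lemma \ref{step} supplies all larger stems. This proves II. The remaining upper bounds follow from $\sharp j_k=m_k$ and (\ref{low}).

\section{Proof of Theorem \ref{imJ}, part II}
We keep $N=n+k+2$ and turn to the lower bounds.

\bigskip

\noindent{\bf III. \boldmath The entries with $N\not\equiv0\ (\bmod\ 4)$ are lower bounds.}

\bigskip

For $k\equiv0\ (\bmod\ 8)$ with $n\equiv0,1\ (\bmod\ 4)$, and for $k\equiv7\ (\bmod\ 8)$ with $n\equiv1\ (\bmod\ 4)$, we apply (\ref{nec}).

Let $k\equiv1\ (\bmod\ 8)$ and $n\equiv0\ (\bmod\ 4)$. Then $\P^{n-1}_{n-3}\simeq\Sigma^{n-4}\P^2\vee\S^{n-1}$, and the $n$-cell is attached to the first summand by a coextension $\tilde\eta$ of $\eta$. By Lemma \ref{lift}, it suffices to show that $\tilde\eta j_k\ne0$. We have $e(\tilde\eta j_k)=\partial(\tilde\eta g_{k+1})$, and $\tilde\eta g_{k+1}$ generates $ko_{k+4}(\P^2)\cong\Z_2$. Since $\psi^3-1$ vanishes on this group, $e(\tilde\eta j_k)\ne0$.

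Let $k\equiv3\ (\bmod\ 4)$ and $n$ be even. By (\ref{nec}), the only non-zero multiple of $j_k$ which can lie in $G_t(\S^n)$ is the element $\alpha$ of order two. Suppose it does. Take $f$ from Lemma \ref{lift}, with image $f'$ in $\P^n_{n-1}$. If $f'$ were zero in $ko$-homology, then $e(f')=\partial y$ with $y$ in the finite group $ko_{t+1}(\P^n_{n-1})$. Then $q_*y=0$ and $e(\alpha)=0$, which is false. So the image of $f'$ in $ko_t(\P^n_{n-1})\cong\Z_2$ is $g_{k+1}$ on the bottom cell.

If $n\equiv0\ (\bmod\ 4)$, this class remains non-zero in $ko_t(\P_{n-1})$. Lemma \ref{ko} gives $2^{n/2-1}<4n$, which fails as $n\ge16$. If $n\equiv2\ (\bmod\ 4)$ and $k\equiv7\ (\bmod\ 8)$, its boundary in $ko_{t-1}(\P^{n-2}_{n-3})$ is $\eta g_{k+1}\ne0$ on the bottom cell. So $f'$ cannot come from $\P^n$. This proves III.

\bigskip

The next result is known in several forms, through the work of Mahowald \cite{M3}, Barratt--Jones--Mahowald \cite{BJM2}, Knapp \cite{Kn} and Snaith \cite{S}. We prove the form that we need. We use the following criterion (\cite{E}, \cite[Chapter 2]{S}): for $N$ a power of two and $f\in\pi^s_{N-2}(\P)$, the class $\lambda f$ has Kervaire invariant one if and only if $Sq^{N/2}x^{N/2-1}\ne0$ in the mapping cone of $f$.

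\begin{prop}\label{Ker}
Let $N\equiv0\ (\bmod\ 8)$, $f\in\pi^s_{N-2}(\P)$ and $e(f)=\partial(az)$, where $z$ generates $ko_{N-1}(\P)$. If $N$ is a power of two and $\lambda f$ has Kervaire invariant one, then $\ord a=\ord N$. Otherwise, $\ord a>\ord N$.
\end{prop}
{\bf Proof.} Put $m=N/2$ and $X=\P\cup_fe^{N-1}$. We have $ku_{2p-1}(\P)=\{z_p\}\cong\Z_{2^p}$, where $vz_p=2z_{p+1}$ for the Bott class $v$, and $\psi^gz_p=g^pz_p$ for odd $g$. Complexification takes $z$ to a generator for $p=m$. Let $u\in ku_{N-1}(X)$ be the complexification of a $ko$-class of degree one on the new cell. Write
$$\psi^gu=u+c(g)z_m,\qquad b=c(3)/(3^m-1)\in{\mathbb Q}.$$
Modulo $2N$, the integer $c(3)$ is a unit multiple of $a$. So we must show that $2b\in\Z_{(2)}$, and that $2b$ is odd exactly in the Kervaire case.

First, we represent $c(g)$ by a polynomial. Let $\tau:MU\to ku$ be the Todd orientation. Since $MU_{N-2}(\P)=0$ and $\tau$ is onto for $\P$, we have $u=\tau\tilde u$. The ring map $\psi^g\tau$ sends the orientation class to $((1+vy)^g-1)/gv$, where $y$ is the orientation class of $ku$. Expand it in the Landweber--Novikov operations $s_\omega$, and write $\tau s_\omega\tilde u=n_\omega z_{m-|\omega|}$. This gives
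$$c(g)\equiv Q(g)=\sum_{0<|\omega|<m}n_\omega B_\omega(g)\quad(\bmod\ 2^m),$$
where $B_\omega$ is the monomial indexed by $\omega$ in the coefficients of
$$B(y)=\frac{(1+2y)^g-1}{2g}=g^{-1}\ell^{-1}(g\ell(y)),\qquad\ell(y)=\tfrac12\log(1+2y).$$
The series $\ell$ is $2$-integral and $\ell(y)\equiv y+y^2\ (\bmod\ 2)$. So $Q\in\Z_{(2)}[g]$, and modulo $2$ the series $B$ defines the operation $Sq\circ\sum_rg^r\chi(Sq^{2r})$.

Let $\bar u$ be the mod $2$ homology class of $u$. Operations act on it through $H\Z_2\wedge X$, that is, as the adjoints of their conjugates. Summing the coefficients of all odd cells, we get
$$Q(g)\equiv\sum_{r>0}(g^r-1)\Big\langle\frac{x}{1+x^2},\,Sq\,\chi(Sq^{2r})\bar u\Big\rangle\quad(\bmod\ 2).$$
The series $w=\chi(Sq)x=\sum_{i\ge0}x^{2^i}$ satisfies $w(1+w)=x$. So $\chi(Sq)(x/(1+x^2))=w^3/x^2$, whose odd part is $\sum_{i\ge1}x^{2^i-1}$. Therefore,
\begin{equation}\label{Q2}
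Q(g)\equiv\sum_{p=2^i<m}\kappa_p(g^{m-p}-1)\ (\bmod\ 2),\qquad\kappa_p=\langle Sq^{N-2p}x^{2p-1},\bar u\rangle.
\end{equation}

Next, $\psi^{-1}u=u$ and induction give $Q(g)\equiv b(g^m-1)\ (\bmod\ 2^m)$ for $g=\pm3^i$. By continuity, this holds for all odd $g$. Let $D_r$ be the $r$-th divided difference at $1,3,\ldots,2r+1$. Then $2^rr!D_r$ is an integral combination of values, and $\ord(2^rr!)<2r$. Hence,
\begin{equation}\label{dd}
D_rQ\equiv b\,D_r(g^m)\ (\bmod\ 2)\quad\mbox{for}\quad1\le r\le m/2.
\end{equation}
Note that $2^{l-r}$ divides $D_r((g-1)^l)$ for $l\ge r$. In particular, $D_r$ of an integral polynomial is congruent modulo $2$ to its coefficient of $(g-1)^r$.

If $m$ is not a power of two, then $D_r(g^m)$ is odd for $r=2^{\ord m}$. So $b\in\Z_{(2)}$ by (\ref{dd}).

If $m$ is a power of two, then $g^m\equiv1+2(g-1)^{m/2}+(g-1)^m\ (\bmod\ 4)$. So, modulo $4$, $D_r(g^m)$ is $0$ for $1\le r<m/2$ and $2$ for $r=m/2$. By (\ref{dd}), $2b\in\Z_{(2)}$ and
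$$Q\equiv(g^{m/2}-1)Q_1\ (\bmod\ 2),\qquad\deg Q_1<m/2,\quad Q_1(1)\equiv2b.$$
By (\ref{Q2}), the reduction of $Q$ has no terms in degrees strictly between $0$ and $m/2$. So $Q_1$ is the constant $\kappa_{m/2}$. Thus $2b\equiv\kappa_{m/2}\ (\bmod\ 2)$, and the criterion finishes the proof.\hfill$\square$

\bigskip

Suppose that $k\ge7$, $j_k$ is defined and $2^{\phi(k+1)}$ divides $N$. By Section 1,
\begin{equation}\label{grp}
ko_{N-1}(\P_n)\cong\Z_{2^{\phi(k+1)+1}},\quad\mbox{and $\partial$ is injective on it}.
\end{equation}
Its element of order two is $i_ng_{k+1}$.

\begin{cor}\label{non}
Under these assumptions, let $\alpha\in G_t(\S^n)$ satisfy $e(\alpha)=e(j_k)$. Then $N=2^{\phi(k+1)}$, and $\pi^s_{N-2}$ contains an element of Kervaire invariant one.
\end{cor}
{\bf Proof.} Take $f$ from Lemma \ref{lift}, and write $e(f)=\partial(az)$ in $\J_t(\P)$. By (\ref{grp}), $az$ projects to $i_ng_{k+1}$. So $\ord a=\phi(k+1)\le\ord N$, and Proposition \ref{Ker} applies.\hfill$\square$

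\bigskip

\noindent{\bf IV. \boldmath $[\iota_n,j_k]\ne0$ if $k\ge11$, $2^{\phi(k+1)}\mid N$ and $(k,n)\ne(11,115)$.}

\bigskip

Here $N\ge256$. By Hill--Hopkins--Ravenel \cite{HHR}, there is no element of Kervaire invariant one in dimensions above $126$. So IV follows from Corollary \ref{non}.

Theorem \ref{imJ} is now proved except for $(k,n)=(11,115)$, which is treated next.

\section{Proof of $[\iota_{53},\eta^2_{53}\sigma_{55}]=0$ and $[\iota_{115},\zeta_{115}]=0$}
Let $(t,k_0)=(62,9)$ or $(126,11)$, and put $n_0=t-k_0$. Since $\J_6(\S^0)=0$, we have $e(\nu^3)=0$. Since $\eta\bar\nu=\nu^3$ and $\eta$ acts injectively on $\J_8(\S^0)$, we also have $e(\bar\nu)=0$. Hence $e(\varepsilon)=e(\eta\sigma)=e(j_8)$ and $e(\eta\varepsilon)=e(\eta^2\sigma)=e(j_9)$.

\begin{lem}\label{des}
Every element of $\pi^s_t$ desuspends to $\S^{n_0+1}$.
\end{lem}
{\bf Proof.} First we check that $G_t(\S^n)=\ker\Delta$ for $n=t-k$ and $1\le k<k_0$. By \cite{GM} (see also \cite[Table 1]{Mu}), for these $n$ we have $[\iota_n,\alpha]\ne0$ in the following cases:
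$$\begin{array}{c|ccccccc}
\alpha&\eta&\eta^2&\nu&\nu^2&\sigma&\bar\nu&\eta\mu\\ \hline
n\ (\bmod\ 16)&13&12&11&8&7&6&4
\end{array}$$
So $G_t(\S^n)=0$ for $k=1,2,4,5,6,10$. For $k=3,7$, it is $2\pi^s_k$, which lies in $\ker\Delta$ by (\ref{low}). For $k=8$, Corollary \ref{non} excludes $\eta\sigma$ and $\varepsilon$, since $t+2\ne32$. So the group is trivial. For $k=9$ we have $n=117$, and (\ref{nec}) and Corollary \ref{non} leave only $\nu^3$. It lies in $\ker\Delta$, because $\Delta(\nu^2_n)=0$ for $n\equiv5\ (\bmod\ 8)$ \cite{GM}.

A class in $\pi^s_t$ comes from $\S^{t+1}$, and then from $\S^t$, because $\pi_{2t+1}(\S^{t+1})$ is finite. Suppose that it comes from $\beta\in\pi_{t+n+1}(\S^{n+1})$ with $n_0<n<t$. Then $H\beta=E^{n+1}\alpha$ with $\alpha\in G_t(\S^n)$. By the above, $\alpha$ has a lift $[\alpha]\in\pi_t(SO(n+1))$. We have $HJ[\alpha]=\pm E^{n+1}\alpha$, and $J[\alpha]$ is stably trivial since $\pi_t(SO)=0$. So $\beta\mp J[\alpha]$ represents the same stable class and desuspends to $\S^n$. The assertion follows by induction.\hfill$\square$

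\bigskip

Now we prove Theorem \ref{last}. By \cite{BJM1} and \cite{LWX}, $\pi^s_t$ contains an element of Kervaire invariant one. It is $\lambda h(\theta)$ for some $\theta\in\pi^s_t$. By Lemma \ref{des}, $\theta$ comes from an element of $\pi_{t+n_0+1}(\S^{n_0+1})$. Its Hopf invariant is $E^{n_0+1}\alpha$ with $\alpha\in G_t(\S^{n_0})$, and $h(\theta)$ projects to $\pm i_{n_0}\alpha$. Since $t+2=2^{\phi(k_0+1)}$, Proposition \ref{Ker} and (\ref{grp}) show that
$$e(i_{n_0}\alpha)\ne0.$$

For $n_0=115$, this and (\ref{low}) imply that $\alpha$ generates $\pi^s_{11}=\{\zeta\}$. Hence $[\iota_{115},\zeta_{115}]=0$.

For $n_0=53$, we have $\nu^3\in G_{62}(\S^{53})\subset\{\nu^3,\eta\varepsilon\}$ by $\Delta(\nu^2_{53})=0$ and (\ref{nec}). Since $e(\alpha)\ne0$, the element $\alpha$ is neither $0$ nor $\nu^3$. So the inclusion is an equality, and the group contains $\eta^2\sigma=\nu^3+\eta\varepsilon$. Adding the odd components, we obtain Theorem \ref{last} and the remaining case of Theorem \ref{imJ}.\hfill$\square$

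\bigskip

The table below shows $G_{n+k}(\S^n)$ for the two spheres and for the next members of their congruence classes. The bold entries are new, and the others are from \cite{GM}. An integer $m$ stands for $\Z_m$, and $(2)^l$ for $(\Z_2)^l$.

\begin{center}\small
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c|c|c|c|c||}\hline\hline
$n\backslash k$&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline\hline
53&0&0&12&0&0&2&120&0&{\boldmath$(2)^2$}&3&504&0&3\\ \hline
117&0&0&12&0&0&2&120&0&2&3&504&0&3\\ \hline
115&2&2&12&0&0&0&120&$(2)^2$&$(2)^3$&6&{\bf 504}&0&3\\ \hline
243&2&2&12&0&0&0&120&$(2)^2$&$(2)^3$&6&252&0&3\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
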